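\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{\noindent T{\footnotesize HEOREM}}
\newtheorem{lemma}{\noindent L{\footnotesize EMMA}}[section]
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\Large A Short Proof of the Limit Theorem for Spectral Radii\\
of Products of Random Rectangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Qi and Xie determined the limiting distribution of the spectral
radius of a product of independent rectangular complex Gaussian matrices,
with the number of factors allowed to depend on the dimension. We give a
short proof of their theorem. Integration by parts and a variance
computation show that the distribution function of the logarithmic spectral
radius is close to an explicit product of normal distribution functions,
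uniformly in the number and the shapes of the factors. All three limit laws
follow from this one estimate. No central limit theorem, moderate deviation
theorem or Edgeworth expansion is used.
\end{abstract}

\noindent\textbf{Keywords:} spectral radius, product of rectangular matrices,
Gaussian interpolation, Fisher information.

\noindent\textbf{AMS 2020 Subject Classification:} 60B20, 15B52, 60F05, 60G70.

\section{Introduction}\label{intro}

Extreme eigenvalues are a central topic in random matrix theory. For the
Gaussian unitary ensemble, the largest eigenvalue follows the law of Tracy and
Widom~\cite{TW} in the limit. Non-Hermitian matrices behave differently.
Kostlan~\cite{Kostlan} found that the eigenvalue moduli of a complex Ginibre
matrix are distributed, as a set, like independent random variables, and
Rider~\cite{Rider} proved that the largest of them has a Gumbel limit.

For products of matrices the limit depends on the number of factors. Jiang and
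Qi~\cite{JQ} treat $m$ independent $n\times n$ Ginibre matrices. They obtain
the Gumbel law, an infinite product of normal distribution functions, or the
normal law, according as $m/n$ tends to zero, a positive constant, or infinity.
Qi and Xie~\cite{QX} extend this to rectangular factors of arbitrary shapes,
starting from the eigenvalue density of Adhikari et al.~\cite{ARRS}. For
products that include inverses, see Ma and Qi~\cite{MQ}. For square factors,
Ma and Meng~\cite{MM1,MM2} find exact rates of convergence and show that the
intermediate laws connect the two extreme ones continuously. Further references
can be found in~\cite{MM2}.

The proofs in \cite{JQ,MM1,MM2,QX} write the distribution function of the
spectral radius as a product of $n$ probabilities, and find precise asymptotics
for the individual terms. Qi and Xie, following Jiang and Qi, linearize a sum
of logarithms of Gamma variables. They bound the largest remainder in two
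different ways, apply a Cram\'er-type moderate deviation theorem to the linear
part, and remove the remaining terms by a long Chernoff estimate. Ma and Meng,
who aim at finer results, also work regime by regime, using moderate deviations
and Edgeworth expansions.

In this paper we prove the theorems of Qi and Xie in full by comparing the
product, as a whole, with its Gaussian counterpart. The comparison needs only
second moments and is the same in all regimes. It also gives an error bound
that does not depend on the number or the shapes of the factors. The only
result on random matrices that we quote is the eigenvalue density
in~\cite{ARRS}.

Section~\ref{main} states the results and explains the idea of the proof.
Section~\ref{proofs} contains three lemmas and the proofs of the theorems.

\section{Main Results}\label{main}

Let $m\ge1$, and let $n_1,\dots,n_{m+1}$ be integers with $n_r\ge n$ for every
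$r$ and $n_1=n_{m+1}=n$. All of them, and $m$, may depend on $n$. Take
independent matrices $A_1,\dots,A_m$, where $A_r$ is $n_r\times n_{r+1}$ and has
independent standard complex normal entries. Denote the eigenvalues of
$A_1\cdots A_m$ by $\bz_1,\dots,\bz_n$. By Theorem~2 of Adhikari et
al.~\cite{ARRS}, their joint law is proportional to
\begin{equation}\label{density}
\prod_{1\le i<j\le n}|z_i-z_j|^2\,\prod_{j=1}^n\nu(dz_j),
\end{equation}
where $\nu$ is the image, under $(u_1,\dots,u_m)\mapsto u_1\cdots u_m$, of the
measure on $\mathbb C^m$ with Lebesgue density
$\prod_{r=1}^m|u_r|^{2(n_r-n)}e^{-|u_r|^2}$.

With $\psi=\Gamma'/\Gamma$, put
\[
R_n=\max_{1\le j\le n}|\bz_j|,\qquad
\Delta_n=\sum_{r=1}^m\frac1{n_r},\qquad
M_n=\Delta_n^{-1/2}\Big(2\ln R_n-\sum_{r=1}^m\psi(n_r)\Big).
\]
Let $\Phi$ and $\phi$ be the standard normal distribution function and density,
and let
\[
\Phi_0(x)=\exp(-e^{-x}),\qquad
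\Phi_\alpha(x)=\prod_{k=0}^\infty\Phi(x+k\alpha^{1/2})\quad(0<\alpha<\infty),
\qquad \Phi_\infty(x)=\Phi(x).
\]

We begin with an estimate that requires no assumption on $\Delta_n$.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, for all $n\ge2$ and all
$m,n_1,\dots,n_{m+1}$ as above,
\[
\sup_{x\in\mathbb R}\big|P(M_n\le x)-\Phi_{\Delta_n}(x)\big|
\le C\,\frac{(\ln n)^{5/4}}{n^{1/4}} .
\]
\end{theorem}

The main theorem of Qi and Xie then reduces to a calculation with the explicit
functions $\Phi_\alpha$.

\begin{theorem}\label{t2}
{\rm (Qi and Xie~\cite[Theorem 1]{QX})}
Suppose $\Delta_n\to\alpha\in[0,\infty]$. If $\alpha>0$, take $a_n=0$ and
$b_n=1$. If $\alpha=0$, write $L_n=-\ln\Delta_n$ and take, for large $n$,
\[
a_n=L_n^{1/2}-L_n^{-1/2}\ln(\sqrt{2\pi}\,L_n),\qquad b_n=L_n^{-1/2}.
\]
Then $P(M_n\le a_n+b_ny)\to\Phi_\alpha(y)$ for every $y\in\mathbb R$.
\end{theorem}

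For finite $\alpha$ the logarithm can be removed.

\begin{theorem}\label{t3}
{\rm (Qi and Xie~\cite[Theorem 2]{QX})}
Let $\rho_n=R_n/(n_1\cdots n_m)^{1/2}$.\\
(a). If $\Delta_n\to0$, then
$2(L_n/\Delta_n)^{1/2}(\rho_n-1)-L_n+\ln(\sqrt{2\pi}\,L_n)$ has the limiting
distribution function $\Phi_0$.\\
(b). If $\Delta_n\to\alpha\in(0,\infty)$, then
$P(\rho_n\le x)\to\Phi_\alpha(\alpha^{1/2}/2+2\alpha^{-1/2}\ln x)$ for every
$x>0$.
\end{theorem}

\noindent{\bf Remark.} We do not claim that the rate in Theorem~\ref{t1} is
sharp. For square factors, exact rates of convergence to the limit laws are
given in \cite{MM1,MM2}.

\vspace{8pt}

\noindent{\bf Strategy for the proofs.} Kostlan's argument gives independent
variables $X_k$ with
$P(M_n\le x)=\prod_kP(X_k\le x+k\Delta_n^{1/2})$ (Lemma~\ref{l1}). We want to
replace each $X_k$ by a standard normal variable. Up to logarithms, one
replacement costs $n^{-1/2}$ and as many as $n^{1/2}$ terms matter, so simply
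adding the errors is not enough. Earlier proofs control relative errors in the
tails instead. We use the fact that the errors can be added \emph{in squares}.

A standard normal $Z$ satisfies $E[Zg(Z)]=Eg'(Z)$. Each $X_k$ satisfies an exact
identity $E[S_kg(X_k)]=Eg'(X_k)$, where $S_k$ is an explicit linear function of
Gamma variables. Lemma~\ref{l2} bounds the total cost of the replacements by a
multiple of $(\sum_kE(X_k-S_k)^2)^{1/2}$. By Lemma~\ref{l3}, each relevant
summand is about $1/n$, so the cost is about $n^{-1/4}$. The terms with large $k$
are discarded by Markov's inequality, as in \cite{MM1,QX}. Using the $k$-th
moment for the $k$-th term reduces that step to a few lines.

\section{Proofs}\label{proofs}

Throughout we write $\sigma=\Delta_n^{1/2}$. Since $n_1=n$, we have
$\sigma^2\ge1/n$.

\subsection{Some Preliminary Lemmas}

Let $s$ be a Gamma$(p)$ variable, with density $t^{p-1}e^{-t}/\Gamma(p)$ for
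$t>0$. From $Es^v=\Gamma(p+v)/\Gamma(p)$ we get $Es=\Var s=p$,
$E\ln s=\psi(p)$ and $\Var(\ln s)=\psi'(p)$. We will use the recursion
$\psi(p+1)=\psi(p)+1/p$ and the bounds
\begin{equation}\label{trigamma}
\frac1p\le\psi'(p)=\sum_{i=0}^\infty\frac1{(p+i)^2}\le\frac1p+\frac1{p^2}.
\end{equation}

Let $s_{k,r}$, $0\le k<n$, $1\le r\le m$, be independent, with $s_{k,r}$
distributed as Gamma$(n_r-k)$. Define
\[
X_k=k\sigma+\frac1\sigma\sum_{r=1}^m\big(\ln s_{k,r}-\psi(n_r)\big),
\qquad
S_k=\frac1\sigma\sum_{r=1}^m\frac{s_{k,r}-(n_r-k)}{n_r}.
\]

The first lemma is Kostlan's representation~\cite{Kostlan}, given for this
model by Zeng~\cite{Zeng}. We include the standard proof.

\begin{lemma}\label{l1}
For every $x\in\mathbb R$,
$P(M_n\le x)=\prod_{k=0}^{n-1}P(X_k\le x+k\sigma)$.
\end{lemma}

\noindent{\it Proof.} The first product in \eqref{density} equals
$|\det(z_j^{\,n-1-k})_{j,k}|^2$. Since $\nu$ is rotation invariant, distinct
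powers of $z$ are orthogonal with respect to $\nu$ on every disc centered at
$0$. Expanding the determinant and its conjugate, we find
\[
P(R_n^2\le t)=c\prod_{k=0}^{n-1}\int_{|z|^2\le t}|z|^{2(n-1-k)}\,\nu(dz)
=c'\prod_{k=0}^{n-1}P\Big(\prod_{r=1}^ms_{k,r}\le t\Big),
\]
where $c,c'$ do not depend on $t$. The second equality comes from the definition
of $\nu$ and the substitution $s_r=|u_r|^2$. Letting $t\to\infty$ shows that
$c'=1$. Now take $\ln t=\sigma x+\sum_r\psi(n_r)$. \hfill$\blacksquare$

\medskip

The second lemma is a form of the known fact that relative Fisher information
controls the total variation distance to a Gaussian law. In dimension one this
is due to Shimizu~\cite{Shimizu}, and Ley and Swan~\cite{LS} treat it by Stein's
method. In any dimension it follows from the logarithmic Sobolev
inequality~\cite{Gross} and Pinsker's inequality. We prove what we need directly,
using the rotation of Maurey and Pisier~\cite{Pisier}. In this lemma only,
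$X_k$ and $S_k$ are general random variables.

\begin{lemma}\label{l2}
Let $(X_k,S_k)$, $0\le k\le J$, be independent pairs of square integrable random
variables such that
\begin{equation}\label{stein}
E[S_k\,g(X_k)]=E\,g'(X_k)\quad
\mbox{for all $g\in C^1(\mathbb R)$ with bounded derivative}.
\end{equation}
Then, for all real $t_0,\dots,t_J$,
\[
\Big|\prod_{k=0}^JP(X_k\le t_k)-\prod_{k=0}^J\Phi(t_k)\Big|
\le\frac\pi2\Big(\sum_{k=0}^JE(X_k-S_k)^2\Big)^{1/2}.
\]
\end{lemma}

\noindent{\it Proof.} Write $X=(X_k)$ and $S=(S_k)$, and let $Z$ be a standard
normal vector in $\mathbb R^{J+1}$ independent of $(X,S)$. Set
$U=X\cos\theta+Z\sin\theta$. Let $h:\mathbb R^{J+1}\to[0,1]$ be smooth, with
bounded first and second derivatives. Apply \eqref{stein} and the identity
$E[Z_kg(Z_k)]=Eg'(Z_k)$ in each coordinate, holding the other variables fixed.
This gives
\begin{gather*}
E[S\cdot\nabla h(U)]=\cos\theta\sum_kE\,\partial_k^2h(U),\qquad
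E[Z\cdot\nabla h(U)]=\sin\theta\sum_kE\,\partial_k^2h(U),\\
E[Z\,h(U)\mid X,S]=\sin\theta\;E[\nabla h(U)\mid X,S].
\end{gather*}
By the first two identities, and then the third,
\begin{align*}
\frac{d}{d\theta}Eh(U)
&=\cos\theta\;E[Z\cdot\nabla h(U)]-\sin\theta\;E[X\cdot\nabla h(U)]\\
&=\sin\theta\;E[(S-X)\cdot\nabla h(U)]
=E\big[h(U)\,(S-X)\cdot Z\big].
\end{align*}
Since $|h|\le1$ and $E[((S-X)\cdot Z)^2]=E|S-X|^2$, this derivative is at most
$(E|S-X|^2)^{1/2}$ in absolute value. Integrating over $0\le\theta\le\pi/2$ yields
\[
|Eh(X)-Eh(Z)|\le\frac\pi2\,(E|S-X|^2)^{1/2}.
\]
Finally take $h(u)=\prod_k\Phi(N+N^2(t_k-u_k))$. As $N\to\infty$, it converges
boundedly to the indicator of $\{u:u_k\le t_k\mbox{ for all }k\}$.
\hfill$\blacksquare$

\medskip

The last lemma contains all the estimates on the model. The variable $S_k$ is a
weighted sum of score functions, as in Stam's inequality for Fisher
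information~\cite{Stam}. A similar sum is the linear term in~\cite{QX}, and the
case $k=0$ of the variance in \eqref{variance} is computed in~\cite{MM1}. In
those papers, the tails of the linear term are then estimated by moderate
deviations. Because of part (1) below, we never need the distribution of $S_k$.

\begin{lemma}\label{l3}
Let $0\le k<n$. Then\\
(1) the pair $(X_k,S_k)$ satisfies \eqref{stein};\\
(2) $E(X_k-S_k)^2\le4(1+k^2\sigma^2)^2/n$ if $k\le n/2$;\\
(3) $Ee^{k\sigma X_k}\le e^{k^2\sigma^2/2}$.
\end{lemma}

\noindent{\it Proof.} (1) If $s$ is Gamma$(p)$, then $\ln s$ has density
$\exp(pu-e^u)/\Gamma(p)$. Integration by parts gives
\begin{equation}\label{ibp}
E[(s-p)\,g(\ln s)]=E\,g'(\ln s)
\end{equation}
for $g$ as in \eqref{stein}. Applying this to each $s_{k,r}$ with the others
fixed, we get
\[
E[S_k\,g(X_k)]=\sum_{r=1}^m\frac1{\sigma n_r}\cdot\frac1\sigma\,Eg'(X_k)=Eg'(X_k).
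\]

(2) Taking $g(u)=u$ in \eqref{ibp} shows that $\Cov(s,\ln s)=1$. With
$p=n_r-k\ge n_r/2$, it follows from \eqref{trigamma} that
\begin{equation}\label{variance}
\Var\Big(\ln s_{k,r}-\frac{s_{k,r}}{n_r}\Big)
=\psi'(p)-\frac2{n_r}+\frac p{n_r^2}
\le\frac1{p^2}+\frac{k^2}{p\,n_r^2}
\le\frac1{n_r}\Big(\frac4n+\frac{2k^2}{n^2}\Big).
\end{equation}
Summing over $r$ and dividing by $\sigma^2$ gives
$\Var(X_k-S_k)\le4/n+2k^2/n^2$. Next,
$\psi(n_r)-\psi(n_r-k)=\sum_{i=1}^k(n_r-i)^{-1}$ lies between $k/n_r$ and
$k/(n_r-k)$. Since $k\sigma=\sigma^{-1}\sum_rk/n_r$ and $ES_k=0$,
\[
|E(X_k-S_k)|\le\frac1\sigma\sum_{r=1}^m\frac{k^2}{n_r(n_r-k)}
\le\frac{2k^2\sigma}n .
\]
Therefore, using $1/n\le\sigma^2$,
\[
E(X_k-S_k)^2\le\frac4n+\frac{2k^2}{n^2}+\frac{4k^4\sigma^2}{n^2}
\le\frac{4+2k^2\sigma^2+4k^4\sigma^4}n\le\frac{4(1+k^2\sigma^2)^2}n .
\]

(3) By \eqref{trigamma}, $(\ln\Gamma)''\ge1/n_r$ on $(0,n_r]$. Taylor's formula
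gives $\ln\Gamma(n_r-k)\ge\ln\Gamma(n_r)-k\psi(n_r)+k^2/(2n_r)$, and so
\[
Ee^{k\sigma X_k}
=e^{k^2\sigma^2}\prod_{r=1}^m\frac{\Gamma(n_r)\,e^{-k\psi(n_r)}}{\Gamma(n_r-k)}
\le e^{k^2\sigma^2}\prod_{r=1}^me^{-k^2/(2n_r)}=e^{k^2\sigma^2/2}.
\]
This proves the lemma. \hfill$\blacksquare$

\subsection{Proofs of Theorems~\ref{t1}, \ref{t2} and \ref{t3}}

\noindent{\it Proof of Theorem~\ref{t1}.} Let $T=4(\ln n)^{1/2}$ and
$J=\lfloor T/\sigma\rfloor$, so that $0\le J\le T\sqrt n$. We may assume that
$T\ge4$ and $T\sqrt n\le n/2$, since the finitely many other values of $n$ are
covered by enlarging $C$. Put
\[
F(x)=\prod_{k=0}^JP(X_k\le x+k\sigma),\qquad G(x)=\prod_{k=0}^J\Phi(x+k\sigma).
\]
By Lemma~\ref{l2} and parts (1) and (2) of Lemma~\ref{l3}, for every $x$,
\begin{equation}\label{head}
|F(x)-G(x)|\le\frac\pi2\Big((T\sqrt n+1)\,\frac{4(1+T^2)^2}n\Big)^{1/2}
\le9\,T^{5/2}n^{-1/4}=:\varepsilon_n .
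\end{equation}
By Lemma~\ref{l1}, $F(x)$ is a partial product of $P(M_n\le x)$, and $G(x)$ is a
partial product of $\Phi_{\Delta_n}(x)$. It remains to restore the terms with
$k>J$.

Suppose first that $x\ge-T/4$. For $J<k<n$ we have $k\sigma>T$, so Markov's
inequality and part (3) of Lemma~\ref{l3} give
\[
P(X_k>x+k\sigma)\le e^{-k\sigma(x+k\sigma/2)}\le e^{-k\sigma T/4}.
\]
The same bound holds for $1-\Phi(x+k\sigma)$ for all $k>J$, because a standard
normal variable satisfies (3) with equality. By the union bound, both
$F(x)-P(M_n\le x)$ and $G(x)-\Phi_{\Delta_n}(x)$ lie between $0$ and
\[
\sum_{k>J}e^{-k\sigma T/4}\le\frac{e^{-T^2/4}}{1-e^{-\sigma T/4}}
\le n^{-4}\Big(1+\frac4{\sigma T}\Big)\le n^{-4}(1+\sqrt n)\le n^{-1/2}.
\]

Suppose next that $x<-T/4$. Then $G(x)\le\Phi(-T/4)\le e^{-T^2/32}=n^{-1/2}$.
By \eqref{head}, both $P(M_n\le x)$ and $\Phi_{\Delta_n}(x)$ lie between $0$ and
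$\varepsilon_n+n^{-1/2}$.

In either case $|P(M_n\le x)-\Phi_{\Delta_n}(x)|\le\varepsilon_n+n^{-1/2}$, which
proves the theorem. \hfill$\blacksquare$

\bigskip

\noindent{\it Proof of Theorem~\ref{t2}.} Fix $y$, and let $x_n=a_n+b_ny$ and
$q=-\ln\Phi$. By Theorem~\ref{t1}, it is enough to show that
\begin{equation}\label{sum}
-\ln\Phi_{\Delta_n}(x_n)=\sum_{k=0}^\infty q(x_n+k\sigma)
\longrightarrow-\ln\Phi_\alpha(y).
\end{equation}
Versions of this limit appear in \cite[Lemma 2.2]{JQ} and \cite{MM1,MM2}. To
verify it, note that $q$ is positive, continuous and decreasing, and that
$q(t)\sim1-\Phi(t)\sim\phi(t)/t$ as $t\to\infty$.

If $\alpha\in(0,\infty]$, then $x_n=y$, and $\sigma\ge c$ for all $n$ and some
$c>0$. Since $\sum_kq(y+kc)<\infty$, dominated convergence gives \eqref{sum}.
When $\alpha=\infty$, only the term $k=0$ survives.

If $\alpha=0$, then $x_n\to\infty$. Since $q$ is decreasing, the sum in
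\eqref{sum} differs from $\sigma^{-1}\int_{x_n}^\infty q(t)\,dt$ by at most
$q(x_n)\to0$. Moreover,
\[
\frac{x_n^2}2=\frac{L_n}2-\ln(\sqrt{2\pi}\,L_n)+y+o(1)
\quad\mbox{and}\quad\sigma=e^{-L_n/2},
\]
so $x_n^2\sim L_n$ and $\phi(x_n)\sim\sigma L_ne^{-y}$. By l'H\^opital's rule,
$\int_x^\infty q(t)\,dt\sim\phi(x)/x^2$ as $x\to\infty$. Hence
\[
\frac1\sigma\int_{x_n}^\infty q(t)\,dt\sim\frac{\phi(x_n)}{\sigma x_n^2}
\longrightarrow e^{-y}=-\ln\Phi_0(y),
\]
and \eqref{sum} follows. \hfill$\blacksquare$

\bigskip

\noindent{\it Proof of Theorem~\ref{t3}.} This deduction is the one
in~\cite{QX}. The expansion $\psi(t)=\ln t-1/(2t)+O(t^{-2})$
(\cite[6.3.18]{AS}) gives
\begin{equation}\label{rho}
\ln\rho_n=\frac{\sigma M_n}2-\frac{\sigma^2}4+O\Big(\frac{\sigma^2}n\Big),
\end{equation}
where the error term is not random. Part (b) follows from Theorem~\ref{t2} and
Slutsky's theorem, since $\Phi_\alpha$ is a continuous distribution function.

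In part (a), Theorem~\ref{t2} gives $M_n=O_p(L_n^{1/2})$, so \eqref{rho} implies
$\rho_n-1=\sigma M_n/2+O_p(\sigma^2L_n)$. The random variable in (a) equals
\[
\frac{2(\rho_n-1)}{\sigma b_n}-\frac{a_n}{b_n}
=\frac{M_n-a_n}{b_n}+O_p(\sigma L_n^{3/2}).
\]
Since $\sigma L_n^{3/2}\to0$, Theorem~\ref{t2} completes the proof.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AS} Abramowitz, M. and Stegun, I. A. (1972). {\it Handbook of
Mathematical Functions}. Dover, New York.

\bibitem{ARRS} Adhikari, K., Reddy, N. K., Reddy, T. R. and Saha, K. (2016).
Determinantal point processes in the plane from products of random matrices.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 16--46.

\bibitem{Gross} Gross, L. (1975). Logarithmic Sobolev inequalities.
{\it Amer. J. Math.} 97, 1061--1083.

\bibitem{JQ} Jiang, T. and Qi, Y. (2017). Spectral radii of large non-Hermitian
random matrices. {\it J. Theoret. Probab.} 30, 326--364.

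\bibitem{Kostlan} Kostlan, E. (1992). On the spectra of Gaussian matrices.
{\it Linear Algebra Appl.} 162--164, 385--388.

\bibitem{LS} Ley, C. and Swan, Y. (2013). Stein's density approach and
information inequalities. {\it Electron. Commun. Probab.} 18. arXiv:1210.3921.

\bibitem{MQ} Ma, X. and Qi, Y. (2024). Limiting spectral radii for products of
Ginibre matrices and their inverses. {\it J. Theoret. Probab.} 37.

\bibitem{MM1} Ma, Y. and Meng, X. (2025). Phase transition and precise
convergence rate of spectral radius of product of complex Ginibre.
arXiv:2510.07942.

\bibitem{MM2} Ma, Y. and Meng, X. (2026). From Gaussian to Gumbel: extreme
eigenvalues of complex Ginibre products with exact rates. arXiv:2604.13134.

\bibitem{Pisier} Pisier, G. (1986). Probabilistic methods in the geometry of
Banach spaces. In {\it Probability and Analysis}, Lecture Notes in Math. 1206,
167--241. Springer, Berlin.

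\bibitem{QX} Qi, Y. and Xie, M. (2019). Spectral radii of products of random
rectangular matrices. arXiv preprint, September 2019.

\bibitem{Rider} Rider, B. (2003). A limit theorem at the edge of a non-Hermitian
random matrix ensemble. {\it J. Phys. A} 36, 3401--3409.

\bibitem{Shimizu} Shimizu, R. (1975). On Fisher's amount of information for
location family. In {\it Statistical Distributions in Scientific Work}, Vol.~3,
305--312. Reidel, Dordrecht.

\bibitem{Stam} Stam, A. J. (1959). Some inequalities satisfied by the quantities
of information of Fisher and Shannon. {\it Information and Control} 2, 101--112.

\bibitem{TW} Tracy, C. A. and Widom, H. (1994). Level-spacing distributions and
the Airy kernel. {\it Comm. Math. Phys.} 159, 151--174.

\bibitem{Zeng} Zeng, X. (2017). Limiting empirical distribution for eigenvalues
of products of random rectangular matrices. {\it Statist. Probab. Lett.} 126,
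33--40.

\end{thebibliography}

\end{document}
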